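# ELASTIC EVOLUTION OF THE OVERPOPULATED GLASMA: SCALING LAWS, BOUNDS AND THE FATE OF FIXED ANISOTROPY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous estimates for the small-angle kinetic equation of an overpopulated gluon plasma, with no scaling ansatz and no truncation of its collision term. In a fixed box they establish the $t^{1/7}$ cascade and the time scale $\alpha_s^{-7/4}$. With longitudinal expansion they exclude evolution at fixed anisotropy, and exclude isotropization before a time $\exp(c/\sqrt{\alpha_s})$. If the initial collision rate is small enough, we also prove that no condensate forms and that the solution converges to the bottom-up attractor.

## 1. Introduction

This paper asks how far elastic scattering can carry the Glasma towards equilibrium. Venugopalan [1], reporting work with Blaizot, Gelis, Liao and McLerran [2], described an overpopulated plasma by a hard scale $\Lambda$ and a soft scale $\Lambda_s$. A two-scale ansatz gave $\Lambda\sim t^{1/7}$ and $Q_st_{\rm th}\sim\alpha_s^{-7/4}$ in a box; see also [3]. For an expanding system, the further assumption of a constant ratio $P_L/\epsilon=\delta$ gave $Q_st_{\rm th}\sim\alpha_s^{-7/(3-\delta)}$.

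Much has been learned since. Simulations confirmed the box exponents [4]. With expansion they found instead the growing anisotropy, $\langle p_z^2\rangle\sim t^{-2/3}$, of the "bottom-up" scenario [5]. This was seen on the lattice [6] and in the small-angle equation [7], whose solutions can also develop a condensate [7,8]. The closest analytic work [9–11] obtains the Gaussian attractor, its width and its transient modes. It does so after dropping the nonlinear drag term, which drives condensation and is needed for energy conservation.

For the full equation the evidence has, to our knowledge, remained numerical. It has therefore been open whether some initial state, perhaps a strongly interacting or condensing one, realizes the scenario of [1,2]. We prove that none does. The exponents $1/7$ and $2/3$ are not new. What is new is a monotonic quantity for the full equation, the bounds for general initial data that follow from it, and a proof that the attractor attracts, with errors controlled uniformly in the coupling.

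We begin with the kinetic equation and the monotonic quantity, and then treat the fixed box. Next we turn to the expanding system with general initial data. The last section gives the sharp asymptotics for weakly collisional initial states and discusses what remains open.

## 2. The kinetic equation: moments and a monotonic quantity

For massless gluons with a parity-even distribution, the small-angle equation is [7,8,12]

$$
D_tf=\nabla\cdot\big[a\nabla f+b\,\hat{\mathbf p}\,f(h+f)\big],\qquad a=\int f(h+f),\qquad b=2\int\frac fp . \tag{1}
$$

Here $\int=\int d^3p$ and $D_t=\partial_t-\theta(p_z/t)\partial_{p_z}$. The box has $\theta=0$ and $t\ge0$. The expanding system has $\theta=1$ and $t\ge1$.

Momenta are in units of $Q_s$ and times in units of $t_0$. The occupation number is $f/h$, with

$$
h=\alpha_sN_c\,(\mathcal L\,Q_st_0/2\pi^2)^{1/2}.
$$

As in [1,2,8], the Coulomb logarithm $\mathcal L$ is constant. Weak coupling in the Glasma means $h\to0$ at fixed initial data $f_0$. We take $0\le h\le1/2$, and $h=0$ is the classical limit.

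We write $\mu=p_z/p$ and

$$
u=pf,\quad U=\sup u,\quad n=\int f,\quad \epsilon=\int u,\quad P_L=\int\mu^2u,\quad a_0=\int f^2 .
$$

Thus $a=a_0+hn$. Let $S(t)$ be the integral of $a$ from the initial time to $t$. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

**Class of solutions.** We consider nonzero solutions $f\ge0$ that are smooth for $p\neq0$, with $u$ and $p|\nabla u|$ bounded by a Gaussian on each bounded time interval. This allows the singularity $f\sim1/p$ that accompanies a flux into a condensate. The condensate is initially empty, so for $\theta=1$ we have $tn\le N\equiv n(1)$. Sections 2–4 use nothing else about the flux at $p=0$. Our statements hold for every solution in this class; we do not prove existence.

For a test function $\varphi$ that is $O(p)$ at the origin, integration by parts gives

$$
\frac d{dt}\Big[t^\theta\!\int\varphi f\Big]=t^\theta\!\int f\,\big[D_t\varphi+a\Delta\varphi-b(h+f)\partial_p\varphi\big]. \tag{2}
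$$

For $\varphi=p$ the collision terms cancel. For $\varphi=p^3$ the drag term is negative. Hence

$$
\frac{d(t^\theta\epsilon)}{dt}=-\theta P_L,\qquad \frac d{dt}\Big[t^\theta\!\int p^3f\Big]\le12\,a\,t^\theta\epsilon . \tag{3}
$$

For $\theta=1$, the variable $w=tp_z$ obeys $D_tw=0$. For integers $j\ge1$ this gives

$$
\frac d{dt}\Big[t\!\int w^{2j}f\Big]\le2j(2j-1)\,at^2\;t\!\int w^{2j-2}f . \tag{4}
$$

We define the two scales for an arbitrary distribution by

$$
\Lambda^2=\frac1\epsilon\int p^2u,\qquad \Lambda_s=\frac Y\epsilon,\qquad Y=\int u^2 .
$$

For the model distribution of [1] these agree, up to constants, with the scales used there. At least three quarters of the energy lies at $p\le2\Lambda$. Restricting to this ball, and using the Cauchy–Schwarz inequality for the first two bounds, we get

$$
a_0\ge c\,\epsilon^2/\Lambda^5,\qquad Y\ge c\,\epsilon^2/\Lambda^3,\qquad b\ge c\,\epsilon/\Lambda^2 . \tag{5}
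$$

Splitting the integrals at $p=r$ gives $b\le C(ra_0)^{1/2}+2n/r$ and $n\le C(r^3a_0)^{1/2}+\epsilon/r$. Optimizing $r$ gives the first two of the following bounds, and the third is immediate:

$$
b\le C(a_0n)^{1/3},\qquad n\le Ca_0^{1/5}\epsilon^{3/5},\qquad a_0\le bU/2 . \tag{6}
$$

In terms of $u$, eq. (1) reads

$$
D_tu+\theta\frac{\mu^2}tu=a\Delta u+\frac{2(bu-a)}p\,\partial_pu+bh\Big(\partial_pu+\frac up\Big). \tag{7}
$$

Multiply by $2u$ and integrate. The last term drops out, and $\int p^{-1}\partial_p\Gamma=-\int\Gamma/p^2$ for $\Gamma=\frac43bu^3-2au^2$. There are no boundary terms at the origin. We obtain

$$
\dot Y+\frac\theta t\int(1+2\mu^2)u^2=-2a\int|\nabla u|^2+2aa_0-\frac{4b}3\int\frac{u^3}{p^2}.
$$

The key point is that $a$ and $b$ are themselves moments of $u$. Since $a_0=\int u^2/p^2$ and $b=2\int u/p^2$, the Cauchy–Schwarz inequality gives $b\int u^3/p^2\ge2a_0^2$. Therefore

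$$
\dot Y\le-2a\int|\nabla u|^2-\tfrac23a_0^2+2hna_0 . \tag{8}
$$

In the classical limit $\int p^2f^2$ thus decreases for every solution, whether or not it is isotropic or condensing. We shall combine (8) with Nash's inequality in three dimensions, following his method for linear diffusion [13]:

$$
Y^{5/3}\le C\,\epsilon^{4/3}\int|\nabla u|^2 . \tag{9}
$$

## 3. The fixed box: the cascade without an ansatz

Here $\epsilon$ is conserved and all constants are absolute. Take $h>0$. The equilibrium temperature is proportional to $T\equiv(\epsilon/h)^{1/4}$.

Eqs. (5) and (6) give $hn/a_0\le Ch\Lambda^4/\epsilon$. So there is a constant $\kappa$ such that $a_0\ge6hn$ whenever $\Lambda\le\kappa T$. As long as this holds, $a\le\frac76a_0$ and

$$
\dot Y\le-2a\int|\nabla u|^2-\tfrac13a_0^2 . \tag{10}
$$

By (9), $dY/dS\le-c\,\epsilon^{-4/3}Y^{5/3}$, so that

$$
Y\le C\epsilon^2S^{-3/2}. \tag{11}
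$$

Let $t'$ be the time at which $S(t')=S(t)/2$. The last term of (10) yields

$$
(S/2)^2\le t\int_{t'}^ta^2\le Ct\,Y(t')\le Ct\,\epsilon^2S^{-3/2}.
$$

Hence $S\le C(\epsilon^2t)^{2/7}$.

For the opposite bound, eq. (3) gives $\Lambda^2\le\Lambda_0^2+12S$, where $\Lambda_0=\Lambda(0)$. Then (5) gives $\dot S\ge c\epsilon^2(\Lambda_0^2+12S)^{-5/2}$, which integrates to

$$
(\Lambda_0^2+12S)^{7/2}\ge\Lambda_0^7+c\,\epsilon^2t .
$$

For $t\ge C\Lambda_0^7/\epsilon^2$ we conclude that $S\asymp(\epsilon^2t)^{2/7}$ and $S\ge\Lambda_0^2$. Comparing (11) with the lower bound on $Y$ in (5) shows that $\Lambda^2\ge cS$. Thus $\Lambda^2\asymp S$ and $Y\asymp\epsilon^2/\Lambda^3$.

Finally, if $\Lambda_0\le\kappa T/2$, the bound $\Lambda^2\le\Lambda_0^2+C(\epsilon^2t)^{2/7}$ keeps $\Lambda$ below $\kappa T$ until a time $cT^7/\epsilon^2$. We have proved the following.

**Result 1.** *Let $\Lambda_0\le\kappa T/2$. For $C\Lambda_0^7/\epsilon^2\le t\le t_1\equiv c\,\epsilon^{-1/4}h^{-7/4}$,*

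$$
\Lambda\asymp(\epsilon^2t)^{1/7},\qquad \Lambda_s\asymp\epsilon^{1/7}t^{-3/7}, \tag{12}
$$

*with constants independent of the initial distribution and of the coupling.*

For small $h$ the window is long. At $t\ll t_1$ one has $\Lambda\ll T$, so the system is not thermal. At $t=t_1$ one has $\Lambda\asymp T$ and $\Lambda_s\asymp h\Lambda$, which is the thermalization criterion of [1]. Neither isotropy nor self-similarity was assumed.

## 4. Longitudinal expansion: the failure of fixed anisotropy

Now $\theta=1$, and constants may depend on $f_0$ but not on $h$. Choose $A_0,W_0$ with $pf_0\le A_0e^{-p^2/2W_0}$, and put $E=\epsilon(1)$. By (3), $E/t\le t\epsilon\le E$.

### 4.1 Longitudinal broadening

Since $2hna_0\le a_0^2/3+3h^2n^2$, eqs. (8) and (9) give

$$
\dot Y\le-c\,a\,\epsilon^{-4/3}Y^{5/3}-\tfrac13a_0^2+3h^2n^2 . \tag{13}
$$

Consider an interval $[\tau,2\tau]$. Let $s$ be the integral of $a$ over it, and let $\tau'$ be the time at which half of $s$ has accumulated. On this interval $\epsilon\le E/\tau$, and the last term of (13) integrates to at most $H=3h^2N^2/\tau$.

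Applying the argument for (11) to $Y-\int_\tau^t3h^2n^2$ gives $Y(\tau')\le CE^2\tau^{-2}s^{-3/2}+H$. Also $\int_{\tau'}^{2\tau}a_0^2\le3[Y(\tau')+H]$. Therefore

$$
\frac s2\le\Big(\tau\int_{\tau'}^{2\tau}a_0^2\Big)^{1/2}+hN\le C\big(E\tau^{-1/2}s^{-3/4}+hN\big),
$$

so that $s\le C(\tau^{-2/7}+h)$. Summing over dyadic intervals, we find

$$
S\le C(1+h\ln t),\qquad \int_1^ta\,t'^2dt'\le Ct^2(t^{-2/7}+h). \tag{14}
$$

Eq. (4) with $j=1$, and $P_L\le(n\int p_z^2f)^{1/2}$, now give

$$
t\!\int p_z^2f\le C(t^{-2/7}+h),\qquad tP_L\le C(t^{-1/7}+h^{1/2}). \tag{15}
$$

This does not yet exclude fixed anisotropy. The drag might make $t\epsilon$ decay as fast as $tP_L$, which is what the scenario of [1] requires. To exclude this we need a pointwise bound on the drag.

### 4.2 A pointwise bound

Fix a time $t_*\ge2$, and let $C_*$ denote constants that may depend on $t_*$. Define

$$
W=W_0+3\int_1^ta\,t'^2dt',\qquad A=A_0\Big(\frac{W_0}W\Big)^{1/3},\qquad x=\frac{t^2p_z^2}{2W}.
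$$

On $[1,t_*]$, eqs. (3) and (14) give $\Lambda\le C_*$ and $A\ge1/C_*$. Eq. (5) then gives $b\ge1/C_*$, and eqs. (6) and (14) give $\int_1^{t_*}b\,dt\le C_*$.

Let $\eta$ solve $\dot\eta=(2a+A_0b)\eta$, with $\eta(1)>0$ and $\eta(1)\ge2h$. For $h\le h_0(t_*)$ we can arrange that, on all of $[1,t_*]$,

$$
\eta\le A/10,\qquad hn<Ab/15 . \tag{16}
$$

We claim that

$$
U\le\tfrac65A\quad\text{on }[1,t_*]. \tag{17}
$$

We use a supersolution, a standard tool for the related Kompaneets equation [14]. Suppose that

$$
a\le\tfrac23Ab \tag{18}
$$

holds up to some time. It holds strictly at $t=1$, by (6) and (16). For small $\zeta>0$, compare $u$ with

$$
\bar u=Ae^{-x}+\eta\,(1+e^{-p})+\zeta p^{-1/2}.
$$

We have $u<\bar u$ initially, near the origin and at large $p$. Write (7) as $Lu=0$, where $L$ is the linear operator whose coefficient $bu-a$ is evaluated on the actual solution. At a first point of contact $u=\bar u$, one must have $L\bar u\le0$. We show that in fact $L\bar u>0$ there.

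Let $L_0$ be $L$ without its $bh$ term. Discarding nonnegative terms due to the expansion, direct differentiation gives

$$
\begin{aligned}
L_0[Ae^{-x}]&\ge\frac{at^2}W\Big[x+2\mu^2\Big(\frac{bu}a-1\Big)\Big]Ae^{-x},\\
L_0[\eta(1+e^{-p})]&\ge\dot\eta-a\eta+\frac{2bu}p\,\eta e^{-p},\\
L_0[\zeta p^{-1/2}]&\ge\zeta p^{-5/2}\big(bu-\tfrac34a\big).
\end{aligned}
$$

At contact, (18) implies $bu/a\ge\frac32e^{-x}$. The first line is then nonnegative, because $0\le\mu^2\le1$ and

$$
x+3e^{-x}\ge1+\ln3>2 .
$$

Since $\partial_p\bar u\le0$, the $bh$ term is at least $-bhu/p$. Adding the contributions,

$$
L\bar u\ge a\eta+\Big[A_0b\eta+\frac{bu}p\big(2\eta e^{-p}-h\big)\Big]+\zeta p^{-5/2}\big(bu-\tfrac34a\big).
$$

The square bracket is nonnegative. For $p\le1$ this follows from $\eta\ge2h$. For $p>1$ it follows from $u\le2A_0$ and $h\le\eta/2$.

The last term is nonnegative if $x\le\ln2$. Otherwise $p^2\ge W_0/t_*^2$, and that term is at least $-C_*\zeta a$. For small $\zeta$ we therefore have $L\bar u>0$, and no contact occurs.

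Letting $\zeta\to0$ gives $U\le A+2\eta\le\frac65A$. Eqs. (6) and (16) then give $a<(\frac35+\frac1{15})Ab=\frac23Ab$. Since $a$ and $b$ are continuous in time, (18) never fails on $[1,t_*]$. This proves (17).

### 4.3 Survival of the hard gluons

At $p\ge1$ the drag velocity is at most $b(h+U)$. We show that its time integral is bounded independently of $t_*$.

By (6), $b\le C(a/t)^{1/3}\le C\dot W^{1/3}/t$. Eq. (17) and Hölder's inequality give

$$
\int_1^{t_*}bU\,dt\le C\int_1^{t_*}\Big(\frac{\dot W}W\Big)^{1/3}\frac{dt}t\le C\Big(\int_1^{t_*}\frac{\dot W}{W}\frac{dt}{t^{1/2}}\Big)^{1/3}\Big(\int_1^\infty\frac{dt}{t^{5/4}}\Big)^{2/3}.
$$

Because $W\le Ct^2$ by (14), an integration by parts bounds the right side by a constant. Decreasing $h_0(t_*)$ so that $h\int_1^{t_*}b\,dt\le1$, we obtain

$$
\int_1^{t_*}b(h+U)\,dt\le X,\qquad X\text{ independent of }t_* . \tag{19}
$$

Next we show that some gluons lie beyond the reach of this drag at $t=2$, even if $f_0$ has compact support. Choose a transverse disc of radius $\rho$ that contains gluons at $t=1$, with centre $\mathbf q$ satisfying $|\mathbf q|\ge2\rho$. Move it radially outward so that at $t=2$ it lies in $p_\perp\ge X+2$.

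On $[1,2]$, eqs. (5), (6), (17) and (18) give $c\le a\le C$ and $b\le C$, independently of $t_*$. On the disc we also have $f\le U/\rho$. Take $\varphi=e^{\lambda t}y_+^2$ with $y=\rho^2-|\mathbf p_\perp-\mathbf q(t)|^2$. For $y>0$ the bracket in (2) is at least

$$
e^{\lambda t}\big[\lambda y^2+a(8\rho^2-16y)-Cy\big],
$$

which is nonnegative for a large constant $\lambda$. Hence the number of gluons with $p_\perp\ge X+2$ at $t=2$ is bounded below, uniformly in $h$ and $t_*$.

For $t\ge2$ take

$$
\varphi=(p_\perp-r(t))_+,\qquad r(t)=X+1-\int_2^tb(h+U)\,dt'\ge1 .
$$

This function is convex, and $\partial_t\varphi$ compensates the drag term, so the bracket in (2) is again nonnegative. Since $\varphi\le p$, we conclude that

$$
t_*\,\epsilon(t_*)\ge c_0,\qquad c_0>0\text{ independent of }t_* .
$$

For $t\ge t_*$, eqs. (3) and (15) give

$$
t\epsilon\ge c_0-Ct_*^{-1/7}-Ch^{1/2}\ln t .
$$

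We now choose $t_*$ so that $Ct_*^{-1/7}\le c_0/4$, and then take $h\le h_0(t_*)$. For $t\le t_*$ we use the fact that $t\epsilon$ is nonincreasing. This gives our main result.

**Result 2.** *For every initial distribution in the class of Section 2 there are constants $c,C,h_0>0$ such that, for $h\le h_0$ and $1\le t\le\exp(c/\sqrt h)$,*

$$
c\le t\epsilon\le C,\qquad \frac\epsilon n\ge c,\qquad \frac{P_L}\epsilon\le C\big(t^{-1/7}+\sqrt h\big). \tag{20}
$$

*For $h=0$ these bounds hold at all times.*

The law $\epsilon\sim t^{-1-\delta}$ with $\delta>0$ is therefore impossible asymptotically, as is a hard scale that falls like a power of time. At the proposed thermalization times $t\sim h^{-7/(3-\delta)}$, with $0\le\delta\le1/3$, eq. (20) gives $P_L/\epsilon\le Ch^{1/3}$, far from the isotropic value $1/3$.

Mueller [12] estimated an isotropization time $\exp(c/\sqrt{\alpha_s})$ without Bose enhancement and with a growing Coulomb logarithm. Ref. [2] argued that Bose enhancement shortens thermalization to a power of the coupling. Result 2 shows that in eq. (1) it does not, however large the initial collision rate.

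## 5. Space-time evolution on the attractor: from free streaming to the dilute plasma

We now take $f_0=\nu\psi$, where $\psi$ is any bounded continuous profile in our class and $\nu\le1$. The initial ratio of collision rate to expansion rate is of order $\nu^2$. The threshold on $\nu$ found below is independent of $h$, so the occupation number $\nu/h$ is still parametrically large.

As in [8], the onset of condensation is the first time at which $\sup f$ diverges. Before that time, eq. (1) holds across the origin and $tn=N$.

Write $g(t,\mathbf p_\perp,w)=f$. Integrals of $g$ are taken with $d^2p_\perp dw$. Define

$$
F=\int g\,dw,\qquad V=1+2\int_1^ta\,t'^2dt',\qquad \|g\|_t=\sup_{\mathbf p_\perp}\int|g|\,dw+V^{1/2}\sup|g| .
$$

The diffusion and expansion terms have a Gaussian propagator $K(t,t')$. Its variance is $2\Delta S$ in each transverse direction and $\Delta V$ in $w$, where $\Delta$ denotes here the increment from $t'$ to $t$. Duhamel's formula reads

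$$
g(t)=K(t,1)g(1)+\int_1^tdt'\,\Big[\nabla_\perp K\cdot\frac{\mathbf p_\perp}p+t'\,\partial_wK\,\mu\Big]\,b\,g(h+g), \tag{21}
$$

with the kernels acting on everything to their right.

For any function $j$, $\sup|Kj|$ is bounded both by $\sup|j|$ and by $C(\Delta V)^{-1/2}\sup_{\mathbf p_\perp}\int|j|\,dw$. Since $V(t)=V(t')+\Delta V$, it follows that $\|Kj\|_t\le C\|j\|_{t'}$. Each derivative in (21) costs a further factor $C(\Delta S)^{-1/2}$, because $\Delta V\ge2t'^2\Delta S$. Thus

$$
\|g(t)\|_t\le C_0\nu+C\int_1^t\frac{b\,(h+\sup g)}{(\Delta S)^{1/2}}\,\|g(t')\|_{t'}\,dt' . \tag{22}
$$

For the moment, constants depend only on $\psi$.

Suppose that $\|g\|\le2C_0\nu$ and $S\le S_0\le1$ up to time $t$. Eq. (2) with $\varphi=p_\perp^2$, and eq. (4), give

$$
\int p_\perp^2g\le C\nu,\qquad \int w^{2j}g\le C_j\,\nu V^j . \tag{23}
$$

Half of the gluons therefore lie in a region $p_\perp\le C$, $|w|\le CV^{1/2}$. Together with $\sup g\le C\nu V^{-1/2}$, this shows that $\int g^2\asymp\nu^2V^{-1/2}$. Consequently

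$$
a\asymp\frac{\nu^2V^{-1/2}+\nu h}t,\qquad b\le\frac2t\int\frac{F}{p_\perp}d^2p_\perp\le\frac{C\nu}t,\qquad b\,(h+\sup g)\le Ca . \tag{24}
$$

The last inequality controls the drag by the diffusion. Inserted in (22), it gives $\|g\|\le C_0\nu+C\nu S^{1/2}$, which is below $\frac32C_0\nu$ for small $S_0$.

Integrating $\dot V=2at^2$ with (24), and then integrating $a$, we find

$$
V\asymp1+(\nu t)^{4/3}+\nu ht^2,\qquad S\le C\big[\nu^2\ln(2/\nu)+\nu h\ln t\big]. \tag{25}
$$

Hence $S\le S_0/2$ if $\nu\le\nu_0(\psi)$ and $\ln t\le c/h$. By continuity, both suppositions hold throughout this range. In particular $f$ stays bounded.

To find the shape of the distribution, fix $\nu$ and allow constants to depend on it. Let $G$ be the normalized Gaussian in $w$ of variance $V(t)$. Restart (21) at a time $\tau\le t$. We make three replacements, each measured in $L^1$.

1. By (24), replacing $g(t)$ by $K(t,\tau)g(\tau)$ costs at most $C[S(t)-S(\tau)]^{1/2}$.
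2. A Gaussian centred at $w'$ with variance $V(t)-V(\tau)$ differs from $G$ by at most $C[\,|w'|V(t)^{-1/2}+V(\tau)/V(t)]$. By (23), replacing the longitudinal kernel by $G$ costs at most $C[V(\tau)/V(t)]^{1/2}$.
3. What remains is $G$ times the transversely diffused $F(\tau)$. Integrating the first estimate over $w$ shows that replacing the latter by $F(t)$ costs no more than step 1.

By (24) and (25),

$$
S(t)-S(\tau)\le C[\tau^{-2/3}+h\ln(t/\tau)],\qquad V(\tau)/V(t)\le C(\tau/t)^{4/3}.
$$

Choosing $\tau=\max(t^{2/3},ht)$ gives

$$
\int|g-FG|\le CR,\qquad R=t^{-2/9}+\big[h\ln(1/h)\big]^{1/2}. \tag{26}
$$

Both $g$ and $FG$ are bounded by $CV^{-1/2}$, and $\|F\|^2\equiv\int F^2d^2p_\perp\ge c$. Therefore $\int g^2=\|F\|^2[1+O(R)]/(2\sqrt{\pi V})$. For the physical width $\sigma=V^{1/2}/t$, the relation $\dot V=2at^2$ becomes

$$
t\frac{d\sigma^2}{dt}+2\sigma^2=\frac{\|F\|^2}{\sqrt\pi\,t\sigma}\,[1+O(R)]+2hN . \tag{27}
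$$

For the pressure, put $z=w/V^{1/2}$, so that $tP_L=\sigma^2\int z^2g/p$. Hölder's inequality, (23) and the boundedness of $F$ give

$$
\int\frac{z^2|g-FG|}{p_\perp}\le\Big(\int|g-FG|\Big)^{1/6}\Big(\int z^{12}(g+FG)\Big)^{1/6}\Big(2\int\frac{F\,d^2p_\perp}{p_\perp^{3/2}}\Big)^{2/3}\le CR^{1/6}.
$$

In $\int z^2FG/p$ we may replace $p$ by $p_\perp$ at a cost $O(\sigma^{1/2})$, since $1/p_\perp-1/p\le|p_z|^{1/2}p_\perp^{-3/2}$. Similarly, $t\epsilon=\int p_\perp F\,d^2p_\perp+O(\sigma)$. Note that $\sigma\le CR$.

Lastly, let $h=0$, so that $S$ has a finite limit. Integrate (21) over $w$ and use $S$ as the time variable. The result is a heat equation for $F$ whose source is the divergence of a current bounded in $L^1$, by (24). Its solution is continuous in $L^1$ up to the endpoint $S(\infty)$. So $F$ has a limit $F_\infty$, which is also its $L^2$ limit because $F$ is bounded. Eq. (27) can then be integrated for large $t$. We collect these conclusions.

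**Result 3.** *Let $0<\nu\le\nu_0(\psi)$ and $1\le t\le\exp(c/h)$. Then no condensate forms, and*

$$
f\simeq\frac{F(t,\mathbf p_\perp)}t\,\frac{e^{-p_z^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad \sigma^2\asymp t^{-2/3}+h,
$$

*with relative $L^1$ error $O(R)$. The width obeys (27), and*

$$
\frac{P_L}\epsilon=\sigma^2\,\frac{\int d^2p_\perp\,F/p_\perp}{\int d^2p_\perp\,p_\perp F}\,\big[1+O(R^{1/6})\big].
$$

*For $h=0$, $F\to F_\infty$ and $t\sigma^3\to3\|F_\infty\|^2/(4\sqrt\pi)$ as $t\to\infty$.*

The last constant agrees with the reduced model of [10,11]. The crossover at $t\sim h^{-3/2}$ to a constant width is the "dilute" fixed point of [9]. Result 3 shows that these forms survive the drag term, including its singular action on soft gluons, with errors that are controlled up to exponentially late times.

We close with the limits of these results. The constants $h_0$ and $\nu_0$ are not evaluated, so we make no claim at realistic couplings. In the box we reach the thermalization criterion of [1], but do not prove the final relaxation to a Bose–Einstein distribution. Expanding solutions that condense, like those found numerically in [7], fall under Result 2 but not Result 3. We have not proved the sharp exponent $2/3$ for them.

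Eq. (1) also omits the running of the Coulomb logarithm, scattering off the condensate, inelastic processes (which hinder condensation [15]) and plasma instabilities. Our bounds therefore do not conflict with the times $\alpha_s^{-13/5}$ of [5] or $\alpha_s^{-5/2}$ of [16], which rely on the last two. They show that thermalization of the expanding Glasma in any power of $1/\alpha_s$ requires physics beyond the elastic equation (1).
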